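\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{assumption}[lemma]{Assumption}
\numberwithin{equation}{section}

\newcommand{\RE}{\mathbb R}
\newcommand{\CO}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\II}{\mathbf 1}
\newcommand{\q}{\underline q}
\newcommand{\z}{\underline z}
\newcommand{\w}{\underline w}
\newcommand{\uj}{\underline j}
\newcommand{\uxi}{\underline\xi}
\DeclareMathOperator{\sgn}{sgn}

\title[The 1-D Dirac equation with a point nonlinearity]{A short proof of global well-posedness for the 1-D Dirac equation with concentrated nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

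\begin{document}

\begin{abstract}
We give a short proof of the well-posedness theorem of Cacciapuoti, Carlone, Noja and Posilicano for the 1-D Dirac equation with a nonlinearity supported at one point. Global existence, uniqueness, $C^1$ regularity in time and the representation formula are all obtained, under a weaker hypothesis. The main idea is to let an explicit massless wave carry the jump of the spinor. The remainder solves a Dirac equation with no point interaction and with a $C^1$ source, so its regularity requires no estimate.
\end{abstract}

\maketitle

\section{Introduction.}

Nonlinear Dirac equations in one space dimension arise in field theory \cite{T,GN} and in the study of waves in periodic media; their Cauchy problem is surveyed in \cite{Pel}. When an interaction is confined to one point, it is described by a boundary condition there. Linear conditions of this kind for the Dirac operator go back to \cite{GS,BD}. Nonlinear ones were studied for the Schr\"odinger equation in \cite{AT}, by reduction to an integral equation in time, and were introduced for the Dirac equation by Cacciapuoti, Carlone, Noja and Posilicano \cite{CCNP}. The solitary waves of the resulting model are analyzed in \cite{BCCCNP}.

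To describe the model, fix $m\ge0$ and $y\in\RE$, and let
\[
D_m=-i\hbar c\,\sigma_1\frac{d}{dx}+mc^2\sigma_3,\qquad
\sigma_1=\begin{bmatrix}0&1\\1&0\end{bmatrix},\quad
\sigma_3=\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
\]
Let $A(\z)$ be a Hermitian $2\times2$ matrix for each $\z\in\CO^2$. One looks for a spinor $\Psi(t)$, of class $H^1$ on each side of $y$, such that
\begin{equation}\label{model}
i\hbar\,\partial_t\Psi=D_m\Psi\quad(x\ne y),\qquad
ic\,\sigma_1\big(\Psi(y^+)-\Psi(y^-)\big)=A(\q)\q,
\end{equation}
where $\q=\frac12(\Psi(y^+)+\Psi(y^-))$ is called the \emph{charge}. The main result of \cite{CCNP}, Theorem 3.4 there, is the following (see Theorem \ref{t:main} below for the full statement).

\medskip
\emph{If $\z\mapsto\z+\frac{i}{2c}A(\z)\z$ is a $C^1$-diffeomorphism of $\RE^4$, then every initial datum satisfying the boundary condition gives rise to a unique global solution of \eqref{model} in $C^1(\RE_+,L^2)$. The solution is given explicitly in terms of the charge, which solves a nonlinear integral equation.}
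\medskip

The proof in \cite{CCNP}, the only one we know of, has three technical parts. We replace them as follows.
\begin{enumerate}
\item \emph{Regularity of the solution.} In \cite{CCNP} the jump is removed by subtracting the Green function of $D_m$ multiplied by a time-dependent vector. This produces a source which is only $L^2$ in time, and the increments of a singular Duhamel integral must then be estimated. We subtract an outgoing massless wave instead. No time derivative of the jump is left in the source, and Stone's theorem gives the regularity in $t$ and in $x$ at once, for all $m\ge0$. This is the main point of the paper.
\item \emph{Regularity of the free evolution at $y$.} In \cite{CCNP} this is proved in an appendix, by estimating the derivatives of several Bessel integrals. Here it follows from the Leibniz rule, because the kernel is an entire function.
\item \emph{The integral equation.} In \cite{CCNP} it is solved by an a priori bound and an induction over short intervals. We take the incoming wave as the unknown. The nonlinearity then has linear growth, and a single contraction works on any bounded interval.
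\end{enumerate}

The representation formula and the reduction to an integral equation are due to \cite{CCNP}; we prove them again and use no result of that paper. Our tools are classical. Subtracting a lifting of the boundary data is standard in boundary control \cite{F}, the treatment of $C^1$ sources is that of \cite[Section 4.2]{Pazy}, and the weighted norm is Bielecki's \cite{B}. Proposition \ref{p:lift} is an instance of a general regularity property of well-posed linear systems \cite{TW}, but we prove it directly. Among related results, those of \cite{Au,HP} on nonlinear boundary feedback require monotonicity, which is not assumed here, and \cite{KK} treats a different, more regular coupling.

Section \ref{s:lin} deals with the linear equation with a prescribed jump. Section \ref{s:nl} contains the theorem and its proof, and Section \ref{s:ex} shows that our hypothesis is strictly weaker than the original one. Appendix \ref{app} recalls the classical formula for the free propagator.

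We use the following conventions.
\begin{itemize}
\item We take $\hbar=c=1$ and $y=0$. The general case reduces to this one on using $x-y$ and $ct$ as variables and renaming $mc/\hbar$ and $A/c$ as $m$ and $A$.
\item Function spaces consist of $\CO^2$-valued functions. We put $\cH=L^2(\RE)$ and $\cD=H^1(-\infty,0)\oplus H^1(0,\infty)$.
\item $P_\pm=\frac12(\II\pm\sigma_1)$, so that $\sigma_1P_\pm=\pm P_\pm$ and $P_+P_-=0$.
\item $\theta$ is the Heaviside function and $\delta_a$ is the Dirac mass at $a$.
\end{itemize}

\section{The Cauchy problem with a prescribed jump.}\label{s:lin}

Let $H$ be the self-adjoint operator $D_m$ on $\cH$ with domain $H^1(\RE)$, and let $U(t)=e^{-itH}$. For $t>0$, $U(t)$ is the convolution with
\begin{equation}\label{E}
E(t)=P_+\delta_t+P_-\delta_{-t}+\theta(t-|x|)K(x,t)
\end{equation}
(see Appendix \ref{app}), where, $J_0$ and $J_1$ being the Bessel functions,
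\begin{equation}\label{K}
K(x,t)=-\frac m2\left(i\sigma_3J_0\big(m\sqrt{t^2-x^2}\big)+(t\II+x\sigma_1)\frac{J_1\big(m\sqrt{t^2-x^2}\big)}{\sqrt{t^2-x^2}}\right).
\end{equation}
Both $J_0(m\sqrt u)$ and $J_1(m\sqrt u)/\sqrt u$ are everywhere convergent power series in $u$. Hence $K\in C^\infty(\RE^2)$, and we need nothing else about $K$. We shall twice use the Leibniz rule in the form
\begin{equation}\label{Leib}
k\in C^1(\RE^2),\quad g\in C[0,T]\quad\Longrightarrow\quad
\Big(t\mapsto\int_0^tk(s,t)g(s)\,ds\Big)\in C^1[0,T].
\end{equation}

To $\Psi\in\cD$ we associate its charge, its (normalized) jump and its incoming value:
\begin{gather}
\q_\Psi=\tfrac12\big(\Psi(0^+)+\Psi(0^-)\big),\qquad
\uj_\Psi=i\sigma_1\big(\Psi(0^+)-\Psi(0^-)\big),\nonumber\\
\w_\Psi=P_+\Psi(0^-)+P_-\Psi(0^+)=\q_\Psi+\tfrac i2\,\uj_\Psi .\label{w}
\end{gather}
Note that $\Psi\in H^1(\RE)$ if and only if $\uj_\Psi=0$. Let $H_*:\cD\to\cH$ act as $D_m$ on each half-line. As distributions on $\RE$,
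\begin{equation}\label{Hstar}
H_*\Psi=D_m\Psi+\uj_\Psi\,\delta_0 .
\end{equation}

In the rest of this section $T>0$ and $\Psi_\circ\in\cD$ are fixed, and $\Psi^f(t)=U(t)\Psi_\circ$. By \eqref{E}, $\Psi^f(\cdot,t)$ is continuous on $(-t,t)$ for $t>0$. We put $f(t)=\Psi^f(0,t)$, and $f(0)$ denotes the limit as $t\downarrow0$.

\begin{lemma}\label{l:trace}
One has $f\in H^1(0,T)$ and $f(0)=\w_{\Psi_\circ}$.
\end{lemma}
\begin{proof}
By \eqref{E},
\[
f(t)=P_+\Psi_\circ(-t)+P_-\Psi_\circ(t)+\int_0^t\big(K(s,t)\Psi_\circ(-s)+K(-s,t)\Psi_\circ(s)\big)\,ds .
\]
The functions $s\mapsto\Psi_\circ(\pm s)$ are in $H^1(0,T)\subset C[0,T]$, so the integral is $C^1$ by \eqref{Leib}. Letting $t\downarrow0$ gives $f(0)$.
\end{proof}

We now consider the problem, with no condition imposed at the origin,
\begin{equation}\label{lin}
\Psi\in C^1([0,T],\cH),\qquad \Psi(t)\in\cD,\qquad i\dot\Psi(t)=H_*\Psi(t),\qquad\Psi(0)=\Psi_\circ .
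\end{equation}
We write $\uj_\Psi(t)$ for $\uj_{\Psi(t)}$, and likewise for $\q$ and $\w$. The next two propositions say that a solution is determined by its jump, and that the jump can be prescribed.

\begin{proposition}\label{p:rep}
If $\Psi$ solves \eqref{lin}, then $\uj_\Psi$ and $\w_\Psi$ are continuous and, for $t\in[0,T]$ and a.e.\ $x$,
\begin{align}
\Psi(x,t)&=\Psi^f(x,t)-i\theta(t-|x|)\Big(P_{\sgn x}\,\uj_\Psi(t-|x|)+\int_0^{t-|x|}K(x,t-s)\uj_\Psi(s)\,ds\Big),\label{rep}\\
\w_\Psi(t)&=f(t)-i\int_0^tK(0,t-s)\uj_\Psi(s)\,ds .\label{repw}
\end{align}
\end{proposition}
\begin{proof}
On each half-line $\partial_x\Psi=-\sigma_1(\dot\Psi+im\sigma_3\Psi)$. Thus $\Psi\in C([0,T],\cD)$, and its boundary values are continuous in $t$.

The Fourier multipliers $U(t)$ form a strongly continuous group on $H^{-1}(\RE)$, whose generator $-iD_m$ has domain $\cH$. By \eqref{Hstar}, in $H^{-1}(\RE)$,
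\[
\frac{d}{ds}\,U(t-s)\Psi(s)=U(t-s)\big(\dot\Psi(s)+iD_m\Psi(s)\big)=-iE(t-s)\uj_\Psi(s).
\]
Integrate over $0<s<t$ and pair with a test function. The substitution $x=\pm(t-s)$ in the two Dirac masses of \eqref{E}, and Fubini's theorem in the third term, give \eqref{rep}.

For $t>0$ both sides of \eqref{rep} are continuous on $0<|x|<t$, and so
\[
\Psi(0^\pm,t)=f(t)-iP_\pm\uj_\Psi(t)-i\int_0^tK(0,t-s)\uj_\Psi(s)\,ds .
\]
Applying $P_\mp$ and adding the two identities gives \eqref{repw}, which extends to $t=0$ by continuity.
\end{proof}

\begin{proposition}\label{p:lift}
Let $\uxi\in H^1(0,T)$ with $\uxi(0)=\uj_{\Psi_\circ}$. Then \eqref{lin} has a solution with $\uj_\Psi=\uxi$.
\end{proposition}
\begin{proof}
Extend $\uxi$ to an element of $H^1(\RE)$ and define the outgoing wave
\[
W(x,t)=-iP_{\sgn x}\,\uxi(t-|x|).
\]
On each half-line $W(t)$ is a constant matrix times a translate of $\uxi$ or of its reflection. Hence $W(t)\in\cD$ and $W\in C^1(\RE,\cH)$. From $\sigma_1P_\pm=\pm P_\pm$ and $P_+-P_-=\sigma_1$ we get
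\[
i\dot W=H_*W-m\sigma_3W,\qquad \uj_W(t)=\uxi(t).
\]
In particular $\Phi_\circ=\Psi_\circ-W(0)$ has no jump, so $\Phi_\circ\in D(H)$. Therefore $\Psi=W+\Phi$ is the required solution, provided that $\Phi\in C^1([0,T],\cH)$ takes values in $D(H)=H^1(\RE)$ and solves
\begin{equation}\label{Phi}
\dot\Phi=-iH\Phi+g,\qquad\Phi(0)=\Phi_\circ,\qquad\text{where } g=-im\sigma_3W\in C^1(\RE,\cH).
\end{equation}
Such a $\Phi$ exists for any $C^1$ source; we recall the standard argument. Take $\Phi(t)=U(t)\Phi_\circ+u(t)$ with
\[
u(t)=\int_0^tU(t-s)g(s)\,ds=\int_0^tU(s)g(t-s)\,ds .
\]
The second integral shows that $u\in C^1(\RE,\cH)$. The first shows that, as $h\to0$,
\[
\frac{U(h)u(t)-u(t)}h=\frac{u(t+h)-u(t)}h-\frac1h\int_t^{t+h}U(t+h-s)g(s)\,ds\ \longrightarrow\ \dot u(t)-g(t).
\]
By Stone's theorem $u(t)\in D(H)$ and $-iHu(t)=\dot u(t)-g(t)$, which gives \eqref{Phi}.
\end{proof}

\section{The Cauchy problem with a nonlinear jump condition.}\label{s:nl}

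Let $H_A^{nl}$ be the restriction of $H_*$ to
\[
D(H_A^{nl})=\big\{\Psi\in\cD:\ \uj_\Psi=A(\q_\Psi)\q_\Psi\big\}.
\]
The precise form of \eqref{model} is
\begin{equation}\label{cauchy}
i\dot\Psi(t)=H_A^{nl}\Psi(t),\qquad\Psi(0)=\Psi_\circ .
\end{equation}

\begin{assumption}\label{a:F}
The matrix $A(\z)$ is Hermitian for every $\z\in\CO^2$, and $F_A(\z)=\z+\frac i2A(\z)\z$ is a homeomorphism of $\CO^2$ with locally Lipschitz inverse.
\end{assumption}

This holds in particular when $F_A$ is a $C^1$-diffeomorphism of $\RE^4$, as is assumed in \cite{CCNP}. Define the locally Lipschitz map
\[
N(\w)=2i\big(F_A^{-1}(\w)-\w\big),\qquad\text{so that}\qquad N(F_A(\z))=A(\z)\z .
\]
Since $A(\z)$ is Hermitian, $|F_A(\z)|^2=|\z|^2+\frac14|A(\z)\z|^2$, and therefore
\begin{equation}\label{growth}
|N(\w)|\le2|\w| .
\end{equation}
By \eqref{w}, each of the identities $\uj_\Psi=A(\q_\Psi)\q_\Psi$ and $\uj_\Psi=N(\w_\Psi)$ is equivalent to $\w_\Psi=F_A(\q_\Psi)$. Thus, for $\Psi\in\cD$,
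\begin{equation}\label{bc}
\Psi\in D(H_A^{nl})\quad\Longleftrightarrow\quad\uj_\Psi=N(\w_\Psi).
\end{equation}
Together with \eqref{repw}, this leads to the equation
\begin{equation}\label{volt}
\w(t)=f(t)-i\int_0^tK(0,t-s)N(\w(s))\,ds .
\end{equation}

\begin{lemma}\label{l:volt}
Under Assumption \ref{a:F}, for all $T>0$ and $f\in H^1(0,T)$, Eq.~\eqref{volt} has exactly one solution $\w\in C[0,T]$. Moreover, $\w$ and $N(\w)$ belong to $H^1(0,T)$.
\end{lemma}
\begin{proof}
Denote by $\Gamma\w$ the right-hand side of \eqref{volt}, and let $\kappa$ be the maximum on $[0,T]$ of the operator norm of $K(0,\cdot)$. For any $M\ge\max|f|$, the closed set
\[
B_M=\big\{\w\in C[0,T]:\ |\w(t)|\le Me^{2\kappa t}\ \text{for all } t\big\}
\]
is mapped into itself by $\Gamma$, because \eqref{growth} gives
\[
|\Gamma\w(t)|\le M+2\kappa\int_0^tMe^{2\kappa s}\,ds=Me^{2\kappa t}.
\]
Let $L$ be a Lipschitz constant for $N$ on the ball of radius $Me^{2\kappa T}$. On $B_M$,
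\[
|\Gamma\w_1(t)-\Gamma\w_2(t)|\le\kappa L\int_0^t|\w_1(s)-\w_2(s)|\,ds .
\]
So, for $\lambda>\kappa L$, $\Gamma$ is a contraction with constant $\kappa L/\lambda$ in the norm $\max_te^{-\lambda t}|\w(t)|$, and it has exactly one fixed point in $B_M$. Any two continuous solutions lie in a common $B_M$, hence coincide.

Finally, $\w-f\in C^1[0,T]$ by \eqref{Leib}. Thus $\w\in H^1(0,T)$, and the same is true of its composition with the locally Lipschitz map $N$.
\end{proof}

\begin{theorem}\label{t:main}
Let Assumption \ref{a:F} hold, and let $\Psi_\circ\in D(H_A^{nl})$. There is exactly one $\Psi\in C^1(\RE_+,\cH)$ such that $\Psi(t)\in D(H_A^{nl})$ and \eqref{cauchy} holds for every $t\ge0$. It is given by
\begin{equation}\label{Psinl}
\begin{split}
\Psi(x,t)=\Psi^f(x,t)&-i\theta(t-|x|)\,P_{\sgn x}\,(A(\q)\q)(t-|x|)\\
&-i\theta(t-|x|)\int_0^{t-|x|}K(x,t-s)(A(\q)\q)(s)\,ds,
\end{split}
\end{equation}
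where $\q$ is the unique continuous solution of
\begin{equation}\label{qnl}
\q(t)=\Psi^f(0,t)-\frac i2(A(\q)\q)(t)-i\int_0^tK(0,t-s)(A(\q)\q)(s)\,ds .
\end{equation}
Moreover, $\q=\q_\Psi$, and $\q\in H^1(0,T)$ for every $T>0$.
\end{theorem}
\begin{proof}
It suffices to argue on an arbitrary interval $[0,T]$, since by uniqueness the solutions on different intervals agree. Let $\w$ be the solution of \eqref{volt} with $f=\Psi^f(0,\cdot)$, provided by Lemmas \ref{l:trace} and \ref{l:volt}.

\emph{Existence.} Put $\uxi=N(\w)\in H^1(0,T)$. By Lemma \ref{l:trace} and \eqref{bc},
\[
\uxi(0)=N(f(0))=N(\w_{\Psi_\circ})=\uj_{\Psi_\circ}.
\]
Proposition \ref{p:lift} gives a solution $\Psi$ of \eqref{lin} with $\uj_\Psi=N(\w)$. Comparing \eqref{repw} with \eqref{volt}, we find $\w_\Psi=\w$. Hence $\uj_\Psi=N(\w_\Psi)$, that is, $\Psi(t)\in D(H_A^{nl})$ for all $t$, and $\Psi$ solves \eqref{cauchy}.

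\emph{Uniqueness.} Let $\Psi$ be any solution. By Proposition \ref{p:rep} and \eqref{bc}, $\w_\Psi$ is a continuous solution of \eqref{volt}. So $\w_\Psi=\w$ and $\uj_\Psi=N(\w)$, and then \eqref{rep} determines $\Psi$.

\emph{The formulae.} Since $N(F_A(\z))=A(\z)\z$, a function $\q$ solves \eqref{qnl} if and only if $F_A(\q)$ solves \eqref{volt}. The only continuous solution of \eqref{qnl} is therefore $F_A^{-1}(\w)=\q_\Psi$, which belongs to $H^1(0,T)$. Finally, \eqref{Psinl} is \eqref{rep} with $\uj_\Psi=A(\q)\q$.
\end{proof}

\begin{remark}
Let us restore $\hbar$, $c$ and $y$. Then $F_A(\z)=\z+\frac i{2c}A(\z)\z$, and $m$ and $t$ are replaced by $mc/\hbar$ and $ct$ on the right-hand side of \eqref{K}. With $\tau=t-|x-y|/c$, Eqs.~\eqref{Psinl} and \eqref{qnl} become
\begin{align*}
\Psi(x,t)&=\Psi^f(x,t)-\frac{i}{2c}\,\theta(\tau)\begin{bmatrix}1&\sgn(x-y)\\ \sgn(x-y)&1\end{bmatrix}(A(\q)\q)(\tau)\\
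&\qquad-i\theta(\tau)\int_0^\tau K(x-y,t-s)(A(\q)\q)(s)\,ds,\\
\q(t)&=\Psi^f(y,t)-\frac i{2c}(A(\q)\q)(t)-i\int_0^tK(0,t-s)(A(\q)\q)(s)\,ds .
\end{align*}
These are the formulae of \cite{CCNP}, so Theorem \ref{t:main} contains the main theorem of that paper in full.
\end{remark}

\section{An example.}\label{s:ex}

Assumption \ref{a:F} also admits sublinear couplings, for which $F_A$ is not differentiable. Take $0<\gamma<1$, $b\in\RE\setminus\{0\}$, and
\[
A(\z)=2b\,|\z|^{-\gamma}\II\quad(\z\ne0),\qquad A(0)=0 .
\]
Then $F_A$ is continuous, but it is not Lipschitz near the origin. With $r=|\z|$ and $\rho=|F_A(\z)|$ we have $\rho^2=r^2+b^2r^{2-2\gamma}$, whence $r\,d\rho/dr\ge(1-\gamma)\rho$. So $r$ is a smooth function of $\rho\in(0,\infty)$, and
\[
F_A^{-1}(\w)=a\big(r(|\w|)\big)\,\w,\qquad a(r)=(1+ib\,r^{-\gamma})^{-1}.
\]
Since $|a|\le1$ and $r|a'(r)|\le\gamma/2$, the differential of $F_A^{-1}$ has norm at most $1+\frac{\gamma}{2(1-\gamma)}$ away from the origin. Being continuous at the origin, $F_A^{-1}$ is Lipschitz, and Theorem \ref{t:main} applies.

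\appendix

\section{The free propagator.}\label{app}

Formula \eqref{E} comes from the classical solution of the Klein--Gordon equation \cite[Section 4.1.3]{Pol}: for a Schwartz function $\varphi$, the solution of $v_{tt}=v_{xx}-m^2v$ with $v(0)=0$ and $v_t(0)=\varphi$ is
\[
v(t)=\Delta(t)*\varphi,\qquad\Delta(x,t)=\tfrac12\,\theta(t-|x|)\,J_0\big(m\sqrt{t^2-x^2}\big),\qquad t>0 .
\]
Since $D_m^2=-\partial_x^2+m^2$, the function $(\partial_t-iD_m)v$ solves the free Dirac equation with datum $\varphi$. Hence $U(t)\varphi=E(t)*\varphi$ with
\[
E=(\partial_t-\sigma_1\partial_x-im\sigma_3)\Delta .
\]
The derivatives of the step function contribute $P_+\delta_t+P_-\delta_{-t}$. The other terms give $\theta(t-|x|)K(x,t)$, because $J_0'=-J_1$. As $E(t)$ is a finite measure, convolution with it is bounded on $L^2(\RE)$ and on $H^{-1}(\RE)$, and the formula extends to both spaces by density.

\end{document}
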